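\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cly}{Corollary}
\newcommand{\qHyp}{q\text{Hyp}}
\newcommand{\qGeom}{q\text{Geom}}
\newcommand{\pint}{\mathbb N}
\newcommand{\prob}{\mathbb P}
\newcommand{\expe}{\mathbb E}
\newcommand{\fld}{\mathbb F}
\newcommand{\ve}{\mathbf e}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}
\begin{document}
\title{A Greene theorem for the $q$-Robinson-Schensted-Knuth algorithm and the $q$-polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{pei} it was asked whether the $q$-polymer has a global description, and whether the $q$-deformed Robinson-Schensted-Knuth algorithm ($q$RSK) has a Greene theorem. We answer both questions. When $1/q$ is a prime power we attach to the input one random nilpotent matrix over the field with $1/q$ elements. For every input, the nullities of its principal blocks have the joint law of the $q$-polymer. For $q$-geometric input, their Jordan types have the law of the whole $q$RSK output, and the local growth rule is their conditional law. The mean size of the kernel of the $k$th power is a sum over sets covered by $k$ directed paths. For all $0<q<1$ we write the $q$-polymer as a sum over directed paths with noncommuting weights. We show that the Greene theorem for the lower rows of the $q$RSK fails for deterministic input. We also show that the Jordan type probabilities need not be rational in $q$, which disproves the polynomiality anticipated by Karp and Thomas for the $q$-Burge correspondence. Finally we prove the converse of the $q$-Burke property.
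\end{abstract}

\section{Introduction and main results}\label{s:intro}

The RSK algorithm is defined by local steps, but its output has a global meaning. By Greene's theorem \cite{greene}, the first $k$ rows of the output shape add up to the largest weight that $k$ directed paths can collect from the input. For the geometric RSK algorithm the maximum becomes the partition function of $k$ non-intersecting polymers \cite{kirillov,ny}. These two facts tie the algorithms to last passage percolation and to directed polymers.

The $q$RSK algorithm of Matveev and Petrov \cite[Sections 6.1 and 6.2]{mp} is a randomised algorithm that interpolates between the two. Pei \cite{pei} recast it as a growth diagram, proved that it is symmetric, and called its first row the $q$-polymer. That model is given only by a random recursion. Three things were left open in \cite[Section 3.1]{pei}: a global interpretation of the $q$-polymer, a $q$-version of Greene's theorem, and a definition of $k$-polymers.

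One kind of answer was found by Imamura, Mucciconi and Sasamoto \cite{ims}. Their skew RSK dynamics identifies the $q$-Whittaker measure with the law of Greene invariants on a cylinder. It uses a different input and does not involve the local rule of the $q$RSK.

Our starting point is the linear algebra behind Greene's theorem. Gansner \cite{gansner} and Saks \cite{saks} showed that the Greene invariants of a poset give the Jordan type of a generic matrix supported on its order relation; see also \cite{steinberg,rosso}. Karp and Thomas \cite{kt} replaced the generic matrix by a uniformly random one over a finite field. They obtained a probabilistic bijection for the $q$-Whittaker Cauchy identity, the $q$-Burge correspondence, and observed that it has no local growth rule and differs from the algorithms of \cite{mp}. We use the same random matrix, but we read off Jordan types on subquotients rather than on subspaces.

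Let $w=(w_{i,j})_{i,j\ge1}$ be an array of nonnegative integers. Write $\lambda(n,m)$ for the shape produced by the $q$RSK from $w_{1:n,1:m}$, so that $Z(n,m)=\lambda_1(n,m)$ is the $q$-polymer. Order the cells by
\[
 (i',j')\prec(i,j)\iff i'<i\text{ and }j'>j .
\]
Two distinct cells are comparable exactly when no directed path visits both.

Suppose that $Q=1/q$ is a prime power, and let $\fld$ be the field with $Q$ elements. Put $W_c=\fld^{w_c}$ for each cell $c$. For each pair $c'\prec c$ choose independently a uniformly random linear map $W_c\to W_{c'}$. These blocks define a nilpotent operator $N_{n,m}$ on
\[
 V_{n,m}=\bigoplus_{i\le n,\ j\le m}W_{i,j}.
\]
Its \emph{type} is the Young diagram $J(n,m)$ given by
\[
 J_1(n,m)+\dots+J_k(n,m)=\dim\ker N_{n,m}^k ,\qquad k\ge1 .
\]

\begin{thm}\label{t:greene}
Let $1/q$ be a prime power.
\begin{enumerate}
\item[(i)] For every input $w$,
\[
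 \big(Z(n,m)\big)_{n,m\ge1}\overset d=\big(\dim\ker N_{n,m}\big)_{n,m\ge1}.
\]
\item[(ii)] Let $w_{i,j}\sim\qGeom(\hat\alpha_i\alpha_j)$ be independent. For every down-right path $\pi$,
\[
 \big(\lambda(p)\big)_{p\in\pi}\overset d=\big(J(p)\big)_{p\in\pi}.
\]
Moreover, if $\pi$ visits $(n-1,m)$, $(n-1,m-1)$ and $(n,m-1)$, then the conditional law of $J(n,m)$ given $(J(p))_{p\in\pi}$ and $w_{n,m}$ is the local growth rule of the $q$RSK.
\end{enumerate}
\end{thm}

Part (ii) covers the pair of output tableaux, the output of the $q$-local moves on any Young diagram, and the multilayer $q$PNG of \cite{pei} at a fixed time.

The proof of (i) is a block form of the elimination behind the $q$-rook formulas of \cite{haglund,klm,lm}, which give the law of a single nullity for permutation input. For a rectangle, the equality of laws in (ii) is a close variant of the count in \cite{kt}. The general path and the identification of the local rule are new as far as we know. For earlier links between Jordan types over finite fields and Macdonald polynomials see \cite{borodin,fulman}.

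Next we bring in directed paths. Let $\mathcal P_k(n,m)$ be the family of sets $S\subset[n]\times[m]$ that can be covered by $k$ directed paths. We define the \emph{$k$-polymer} by
\begin{equation}\label{e:kpolymer}
 \mathcal Z_k(n,m)=\sum_{S\in\mathcal P_k(n,m)}\ \prod_{c\in S}\big(q^{-w_c}-1\big).
\end{equation}
It tends to Greene's maximum as $q\to0$ and to the partition function of $k$ non-intersecting paths as $q\to1$; see Section \ref{s:kpolymer} for the scalings.

\begin{thm}\label{t:paths}
Let $1/q$ be a prime power. For every input $w$ and every $k$,
\[
 \expe\, q^{-(J_1(n,m)+\dots+J_k(n,m))}=\mathcal Z_k(n,m).
\]
\end{thm}

For $k=1$ this is an average kernel size of the kind studied in \cite{rv}. The two theorems have the following consequence for the $q$RSK, with no arithmetic condition on $q$.

\begin{cly}\label{c:allq}
Let $0<q<1$. For every input, $\expe\,q^{-Z(n,m)}=\mathcal Z_1(n,m)$. For independent $w_{i,j}\sim\qGeom(\hat\alpha_i\alpha_j)$ and every $k$, the variables $q^{-(\lambda_1(n,m)+\dots+\lambda_k(n,m))}$ and $\mathcal Z_k(n,m)$ have the same conditional expectation given the row and column sums of $w_{1:n,1:m}$.
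\end{cly}

For the first row we obtain the whole law for all $q$. In \eqref{e:zhat} we define an operator $\hat Z_{n,m}$, acting on functions of an auxiliary array. It is a sum over lattice paths from $(0,0)$ to $(n,m)$ of explicit products of noncommuting weights.

\begin{thm}\label{t:operator}
Let $0<q<1$, $n_1\le\dots\le n_r$ and $m_1\ge\dots\ge m_r$. For every input $w$,
\[
 \expe\prod_{s=1}^r q^{-Z(n_s,m_s)}=\big(\hat Z_{n_1,m_1}\cdots\hat Z_{n_r,m_r}1\big)(w).
\]
\end{thm}

The points may repeat and $Z$ is bounded for fixed $w$, so these moments determine the joint law in the space-like direction. The formula is in the spirit of the moment identities for coloured vertex models in \cite{bw}.

Theorem \ref{t:greene} has two restrictions: the input is random in (ii), and $1/q$ is a prime power. The first cannot be removed. In Proposition \ref{p:nogo} we show that the law of $\lambda_3$ depends on $w_{1,1}$, although that entry lies on every directed path. Thus for deterministic input it is $J$, and not $\lambda$, that satisfies a Greene theorem. The second restriction cannot be removed by interpolating the law of $J$ in $q$.

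\begin{thm}\label{t:nonpoly}
There are an $n\times n$ permutation matrix $w$ and a Young diagram $\mu$ such that no rational function of $q$ agrees with $\prob(J(n,n)=\mu)$ at $q=2^{-a}$ for all large $a$.
\end{thm}

Consider the flag spanned by the first rows of $w$ and the flag spanned by its last columns. Then $N_{n,n}$ is uniform among the operators that map each member of either flag into the preceding one. Hence $\prob(J(n,n)=\mu)$ is a sum of the $q$-Burge probabilities of \cite{kt}. Karp and Thomas anticipated that these are polynomials in $q$ and posed this as an open problem. Theorem \ref{t:nonpoly} shows that they are not. For matrices with unrestricted supports, non-polynomial counts go back to \cite{stembridge,bb}. The difficulty here is that the support comes from just two linear orders.

Theorem \ref{t:greene} also carries KPZ asymptotics over to finite fields.

\begin{cly}\label{c:tw}
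Let $\sigma$ be a uniformly random permutation whose size is Poisson with mean $(1-q)\theta^2$. Let $N$ be a uniformly random matrix over $\fld$ supported on the inversions of $\sigma$. As $\theta\to\infty$, the law of $(\dim\ker N-2\theta)/\theta^{1/3}$ converges to the GUE Tracy-Widom distribution.
\end{cly}

In Section \ref{s:jordan} we derive the local growth rule from linear algebra and prove Theorem \ref{t:greene} and Corollary \ref{c:tw}. Section \ref{s:polymer} contains the path formulas. There we also prove the converse of the $q$-Burke property, another question left open in \cite{pei}. Theorem \ref{t:nonpoly} is proved in Section \ref{s:nonpoly}.

\subsection{Notations}
\begin{itemize}
\item $\pint=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$, and $w_{1:n,1:m}$ is the restriction of $w$ to $[n]\times[m]$.
\item $(n)_q=(1-q)\cdots(1-q^n)$ and $\binom nk_q=(n)_q/((k)_q(n-k)_q)$.
\item $\qGeom(\alpha)$, for $0<\alpha<1$, is the law on $\pint$ with mass proportional to $\alpha^k/(k)_q$ at $k$.
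\item $|\lambda|_k=\lambda_1+\dots+\lambda_k$, and $\lambda_0=\infty$.
\item A directed path of cells has steps $(1,0)$ and $(0,1)$. A down-right path runs from some $(0,m)$ to some $(n,0)$ with steps $(1,0)$ and $(0,-1)$.
\item A \emph{module} is a finite-dimensional $\fld$-vector space with a nilpotent operator $t$. Its type $\lambda$ is given by $|\lambda|_k=\dim\ker t^k$, and determines it up to isomorphism.
\end{itemize}

\section{Jordan types, growth diagrams and the $q$RSK}\label{s:jordan}

\subsection{A review of the $q$RSK algorithm}
The $q$-hypergeometric distribution $\qHyp(a,b,c)$ gives $x$ the mass
\[
 q^{(a-x)(c-x)}\binom ax_q\binom b{c-x}_q\Big/\binom{a+b}c_q,
\]
which for $b=\infty$ is
\[
 q^{(a-x)(c-x)}\frac{(a)_q(c)_q}{(x)_q(a-x)_q(c-x)_q}.
\]

We use the growth diagram form of the $q$RSK from \cite[proof of Theorem 1]{pei}. The diagrams $\lambda(n,0)$ and $\lambda(0,m)$ are empty. Given $\lambda=\lambda(n-1,m-1)$, $\mu=\lambda(n-1,m)$ and $\nu=\lambda(n,m-1)$, the diagram $\kappa=\lambda(n,m)$ is determined by
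\begin{equation}\label{e:rule}
\begin{aligned}
 |\kappa|_k&=|\mu|_k+|\nu|_k-|\lambda|_k+w_{n,m}-x_{k+1},\\
 x_{k+1}&\sim\qHyp(\mu_k-\lambda_k,\ \lambda_{k-1}-\mu_k,\ \nu_k-\lambda_k),\qquad k\ge1.
\end{aligned}
\end{equation}
The $x_{k+1}$ are sampled independently, and afresh at each cell. The rule is symmetric in $\mu$ and $\nu$. Its case $k=1$ is the recursion of the $q$-polymer.

These distributions arise from two classical counts.

\begin{lem}\label{l:counts}
\begin{enumerate}
\item[(a)] The rank of a uniformly random $a\times c$ matrix over $\fld$ has law $\qHyp(a,\infty,c)$.
\item[(b)] Let $E'$ and $E$ be dual spaces of dimension $a+b$. Let $\mathcal B\subset E'$ have dimension $a$, and let $\mathcal C\subset E$ be a uniformly random subspace of dimension $c$. The rank of the pairing on $\mathcal B\times\mathcal C$ has law $\qHyp(a,b,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), there are $\binom ax_Q\prod_{i=0}^{x-1}(Q^c-Q^i)$ matrices of rank $x$ out of $Q^{ac}$. In (b), the rank is $x$ when $\mathcal C$ meets the $b$-dimensional annihilator of $\mathcal B$ in dimension $c-x$. There are $Q^{x(b-c+x)}\binom ax_Q\binom b{c-x}_Q$ such subspaces out of $\binom{a+b}c_Q$. Now use $\binom nk_Q=Q^{k(n-k)}\binom nk_q$.
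\end{proof}

\subsection{The local growth rule for modules}
Fix a cell $(n,m)$ and put
\[
 U=V_{n-1,m-1},\qquad B=\bigoplus_{i<n}W_{i,m},\qquad C=\bigoplus_{j<m}W_{n,j}.
\]
Then $N_{n,m}$ is the direct sum of the zero operator on $W_{n,m}$ and the operator
\begin{equation}\label{e:block}
 N=\begin{pmatrix}0&X&D\\0&M&Y\\0&0&0\end{pmatrix}\quad\text{on }B\oplus U\oplus C .
\end{equation}
Here $M=N_{n-1,m-1}$. The submodule $B\oplus U$ is $V_{n-1,m}$, and the quotient $U\oplus C$ is $V_{n,m-1}$. The corner $D$ is a uniformly random map $C\to B$.

Let $\lambda$, $\mu$, $\nu$ be the types of $U$, $B\oplus U$, $U\oplus C$. For $j\ge1$ put
\[
 E_j=(\im M+\ker M^j)/(\im M+\ker M^{j-1}),
\]
and define $E_j'$ in the same way from the transpose of $M$. Every class has a representative killed by $M^j$. For such representatives $\chi\in U^*$ and $y\in U$ set
\[
 \langle\chi,y\rangle=\chi M^{j-1}y .
\]
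In a Jordan basis, $E_j$ and $E_j'$ each have one basis vector for every block of size $j$. So they have dimension $\lambda_j-\lambda_{j+1}$, and $\langle\cdot,\cdot\rangle$ is a well-defined perfect pairing between them. By mixing blocks of equal size one sees that the homomorphism
\begin{equation}\label{e:onto}
 \Aut(U)\longrightarrow\prod_j GL(E_j)
\end{equation}
is surjective, where $\Aut$ denotes module automorphisms.

For $k\ge2$ let $\mathcal C_k\subset E_{k-1}$ be the image of
\[
 (\im Y+\im M)\cap(\im M+\ker M^{k-1}).
\]
Since $\im Y+\im M=t(U\oplus C)$, this subspace depends only on the module injection $U\to U\oplus C$. Dually, the module surjection $B\oplus U\to U$ defines $\mathcal B_k\subset E'_{k-1}$.

\begin{lem}\label{l:local}
The type $\kappa$ of the operator \eqref{e:block} satisfies
\[
 |\kappa|_k=|\mu|_k+|\nu|_k-|\lambda|_k-x_{k+1},\qquad k\ge1,
\]
where the $x_{k+1}$ are as follows.
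\begin{enumerate}
\item[(a)] For fixed $M,X,Y$ and uniformly random $D$, we have $x_2\sim\qHyp(\mu_1-\lambda_1,\infty,\nu_1-\lambda_1)$.
\item[(b)] For $k\ge2$, we have $\dim\mathcal B_k=\mu_k-\lambda_k$ and $\dim\mathcal C_k=\nu_k-\lambda_k$, and $x_{k+1}$ is the rank of $\langle\cdot,\cdot\rangle$ on $\mathcal B_k\times\mathcal C_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $N^k$ kills $B$ and maps $U\oplus C$ to $B\oplus U$ by
\[
 \begin{pmatrix}b&d\\a&c\end{pmatrix},\qquad a=M^k,\quad b=XM^{k-1},\quad c=M^{k-1}Y,
\]
with $d=D$ for $k=1$ and $d=XM^{k-2}Y$ for $k\ge2$. Let
\[
 C_k=\{\gamma\in C:c\gamma\in\im a\},\qquad B_k=\{\beta\in B^*:\beta b\in U^*a\}.
\]
The space $B_k$ is the annihilator of $b(\ker a)$. We have
\[
 |\lambda|_k=\dim\ker a,\qquad|\mu|_k=\dim B+\dim(\ker a\cap\ker b),\qquad|\nu|_k=\dim\ker a+\dim C_k .
\]
Therefore $\dim B_k=|\mu|_k-|\lambda|_k$ and $\dim C_k=|\nu|_k-|\lambda|_k$.

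For $\beta\in B_k$ and $\gamma\in C_k$ write $\beta b=\phi a$ and $c\gamma=au$. The form
\[
 \omega_k(\beta,\gamma)=\beta d\gamma-\phi au
\]
does not depend on the choice of $\phi$ and $u$. Project the kernel of the block matrix to $C$. This projection has kernel $\ker a\cap\ker b$. Its image consists of the $\gamma\in C_k$ with $d\gamma-bu\in b(\ker a)$, which is the right kernel of $\omega_k$. This proves the formula for $|\kappa|_k$ with $x_{k+1}=\rank\omega_k$.

For $k=1$, the form $\omega_1$ is the restriction of $D$ to $B_1\times C_1$ minus a form that does not involve $D$. So it is uniformly random, and (a) follows from Lemma \ref{l:counts}(a).

Let $k\ge2$. We have $C_k=Y^{-1}(\im M+\ker M^{k-1})$, so $Y$ induces an isomorphism $C_k/C_{k-1}\to\mathcal C_k$. Likewise $B_k/B_{k-1}\cong\mathcal B_k$. This gives the dimensions. For $\beta\in B_k$ and $\gamma\in C_k$ write
\[
 \beta X=\phi M+\chi,\qquad Y\gamma=Mu+y,\qquad \chi M^{k-1}=0,\qquad M^{k-1}y=0 .
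\]
Then $\beta b=\phi a$ and $c\gamma=au$, and
\[
 \omega_k(\beta,\gamma)=(\phi M+\chi)M^{k-2}(Mu+y)-\phi M^ku=\chi M^{k-2}y=\langle\chi,y\rangle .\qedhere
\]
\end{proof}

This already gives a meaning to the rule \eqref{e:rule} for arbitrary input. Replace $Y$ by $gY$, where $g$ is a uniformly random automorphism of $U$. By \eqref{e:onto} the $\mathcal C_k$ become independent and uniform, and Lemma \ref{l:counts}(b) turns Lemma \ref{l:local} into \eqref{e:rule}. Thus one step of the $q$RSK glues two modules along a random automorphism of their common subquotient.

\begin{proof}[Proof of Theorem \ref{t:greene}(i)]
Attach the block $W_{i,j}\to W_{i',j'}$ to the cell $(i,j')$. Then $N_{n,m}$ consists of the blocks attached to the cells of $[n]\times[m]$, and $D$ in \eqref{e:block} consists of those attached to $(n,m)$. Reveal the cells of a large rectangle row by row. When $(n,m)$ is reached, all earlier nullities and $M,X,Y$ are known, while $D$ is still uniform. By Lemma \ref{l:local}(a), the conditional law of $\dim\ker N_{n,m}$ is given by \eqref{e:rule} with $k=1$.
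\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tw}]
Realise $\sigma$ by Poisson points in the unit square and let $w$ be its matrix. By Theorem \ref{t:greene}(i), $\dim\ker N$ has the law of the $q$-polymer at the far corner. For this input all increments of $Z$ are $0$ or $1$, and $\qHyp(1,\infty,1)$ is Bernoulli with mean $1-q$. So every point emits a horizontal and a vertical line, and two lines that meet annihilate with probability $1-q$. This is the deformed polynuclear growth model of \cite{abw} with parameter $q$, and $Z$ is its height. It is proved there that for a rectangle containing $(1-q)\theta^2$ points on average, the height $H$ at the far corner satisfies $(H-2\theta)/\theta^{1/3}\Rightarrow\text{TW}_{\text{GUE}}$.
\end{proof}

\subsection{The $q$-geometric environment}
We now show that $q$-geometric input supplies the random automorphism by itself.

Fix a down-right path $\pi=(p_0,\dots,p_L)$. Its $i$th \emph{row step} raises the first coordinate to $i$, and its $j$th \emph{column step} lowers the second coordinate from $j$. Let $\Lambda$ be the Young diagram of cells $(i,j)$ for which row step $i$ comes before column step $j$.

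A \emph{chain} is a sequence of module maps
\[
 0=M_0\xrightarrow{f_1}M_1\xrightarrow{f_2}\cdots\xrightarrow{f_L}M_L=0
\]
with the following properties. At row step $i$ the map is injective, and its cokernel is killed by $t$ and has some dimension $\hat r_i$. At column step $j$ the map is surjective, and its kernel is killed by $t$ and has some dimension $r_j$. The modules $(V_p,N_p)_{p\in\pi}$, with the coordinate inclusions and projections, form a random chain. Its numbers $\hat r_i$ and $r_j$ are the row and column sums of $w$ on $\Lambda$.

\begin{lem}\label{l:chain}
Let $w_{i,j}\sim\qGeom(\hat\alpha_i\alpha_j)$ be independent. The random chain is isomorphic to a given chain $\mathbb M$ with probability
\[
 \frac{K}{|\Aut\mathbb M|}\prod_i\hat\alpha_i^{\hat r_i}Q^{\hat r_i^2/2}\prod_j\alpha_j^{r_j}Q^{r_j^2/2},
\]
where $K$ does not depend on $\mathbb M$.
\end{lem}

\begin{proof}
Forget $t$. A sequence of vector spaces and linear maps is a direct sum of intervals, in each of which a one-dimensional space appears, is carried by identity maps, and disappears. Here an interval must appear at a row step $i$ and disappear at a later column step $j$. Let $w_{i,j}$ be its multiplicity. Thus $\mathbb M$, as a sequence of vector spaces, is isomorphic to $\mathbb V_w=(V_p)_{p\in\pi}$ for exactly one $w\in\pint^\Lambda$.

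There is a nonzero map from one interval to another when the second appears no later than the first, disappears no later than the first, and overlaps it. So an endomorphism of $\mathbb V_w$ is a collection of blocks
\[
 W_{i,j}\to W_{i',j'},\qquad i'\le i,\quad j'\ge j,\quad(i,j')\in\Lambda .
\]
It is invertible if and only if its diagonal blocks are. It makes $\mathbb V_w$ into a chain if and only if its blocks with $i'=i$ or $j'=j$ vanish, since these are the maps induced on the cokernels and kernels. Let $\mathfrak n$ be the space of such endomorphisms. Given $w$, the family $(N_p)_{p\in\pi}$ is uniform on $\mathfrak n$.

The elements of $\mathfrak n$ that give a chain isomorphic to $\mathbb M$ form one orbit of $\Aut\mathbb V_w$, of size $|\Aut\mathbb V_w|/|\Aut\mathbb M|$. Since $|GL_a(\fld)|=Q^{a^2}(a)_q$, counting the diagonal blocks and the blocks within one row or one column gives
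\[
 \frac{|\Aut\mathbb V_w|}{|\mathfrak n|}=Q^{\frac12\sum_i\hat r_i^2+\frac12\sum_jr_j^2}\prod_{c\in\Lambda}(w_c)_q .
\]
The probability of $w$ is $K\prod_i\hat\alpha_i^{\hat r_i}\prod_j\alpha_j^{r_j}\big/\prod_{c\in\Lambda}(w_c)_q$. Multiplying the two proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:greene}(ii)]
Condition on $(J(p))_{p\in\pi}$, which fixes all $\hat r_i$ and $r_j$. Choose modules $M_s$ of the types $J(p_s)$. The isomorphism class of a chain $\mathbb M$ with these types contains exactly $\prod_s|\Aut M_s|/|\Aut\mathbb M|$ tuples $(f_1,\dots,f_L)$ of maps between the $M_s$. By Lemma \ref{l:chain}, the random chain therefore has, up to isomorphism, the law obtained by choosing the $f_s$ independently and uniformly among the permitted maps.

Suppose that $p_{s-1}=(n-1,m)$, $p_s=(n-1,m-1)$ and $p_{s+1}=(n,m-1)$. The subspaces $\mathcal B_k$ are determined by $f_s$, and the $\mathcal C_k$ by $f_{s+1}$. For $g\in\Aut M_s$, replacing $f_{s+1}$ by $f_{s+1}g^{-1}$ preserves the law and replaces each $\mathcal C_k$ by $g\mathcal C_k$. By \eqref{e:onto}, given $f_s$ the $\mathcal C_k$ are independent uniformly random subspaces of the $E_{k-1}$.

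We have $\dim E_{k-1}-\dim\mathcal B_k=\lambda_{k-1}-\mu_k$. So Lemmas \ref{l:counts}(b) and \ref{l:local}(b) show that $x_3,x_4,\dots$ are independent with the laws in \eqref{e:rule}. The entry $w_{n,m}$ is independent of the chain, and given both, $D$ is uniform. So by Lemma \ref{l:local}(a), $x_2$ has the law in \eqref{e:rule} and is independent of the others. The summand $W_{n,m}$ adds $w_{n,m}$ to every $|\kappa|_k$. This proves the statement about the conditional law.

Every down-right path is obtained from a path along the axes by flipping one corner at a time. Along the axes $J$ and $\lambda$ are both empty, and at each flip they are updated by the same kernel. The equality of laws follows by induction.
\end{proof}

\subsection{Deterministic input}
In the RSK and geometric RSK algorithms, $w_{1,1}$ contributes additively to the first row and has no effect on the other rows. The same holds for $J$, since $(1,1)$ is comparable to no cell. It is false for the $q$RSK.

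\begin{prp}\label{p:nogo}
For the input
\[
 w=\begin{pmatrix}d&0&1\\0&1&0\\1&0&0\end{pmatrix}
\]
we have
\[
 \prob(\lambda_3(3,3)=1)=\frac{(1-q)^3}{1-q^{d+1}},\qquad \prob(J_3(3,3)=1)=(1-q)^2 .
\]
\end{prp}

\begin{proof}
By \eqref{e:rule}, $\lambda(2,2)=(d+1)$. Each of $\lambda(2,3)$ and $\lambda(3,2)$ independently equals $(d+1,1)$ with probability $1-q$, and $(d+2)$ otherwise. A third row can appear only if both equal $(d+1,1)$. In that case $\lambda_3(3,3)\sim\qHyp(1,d,1)$, which is $1$ with probability $(1-q)/(1-q^{d+1})$.

The operator $N_{3,3}$ is the direct sum of a zero block and a uniform strictly triangular $3\times3$ matrix. Its square is nonzero with probability $(1-q)^2$.
\end{proof}

So no description of $\lambda_1+\lambda_2$ in which $w_{1,1}$ enters additively can hold for all inputs of the $q$RSK.

\section{$q$-polymers and directed paths}\label{s:polymer}

\subsection{The $k$-polymer}\label{s:kpolymer}
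The antichains of $\prec$ are the subsets of directed paths. Removing minimal elements repeatedly shows that $S\in\mathcal P_k(n,m)$ if and only if $S$ contains no $\prec$-chain of $k+1$ cells.

\begin{proof}[Proof of Theorem \ref{t:paths}]
Write $V=V_{n,m}$ and $N=N_{n,m}$. Order the standard basis vectors of $V$ by applying $\prec$ to their cells. The vectors $Nv$ are independent, and $Nv$ is uniform in the span of the $u\prec v$.

Let $R=\fld[t]/(t^k)$. The number of module maps $V\to R$ is $Q^{\dim\ker N^k}$. The submodules of $R$ are $R_0\subset\dots\subset R_k$, with $|R_h|=Q^h$. For a linear map $\phi:V\to R$ let $H_v$ be the span of the $\phi(u)$ with $u\prec v$. Then $\phi(Nv)$ is uniform in $H_v$, so
\[
 \expe\,Q^{\dim\ker N^k}=\sum_\phi\prod_v\frac{\mathbf 1[t\phi(v)\in H_v]}{|H_v|}.
\]

Choose the values $\phi(v)$ in an order that extends $\prec$, keeping only nonzero terms. For $u\prec v$ we have $t\phi(u)\in H_u\subset H_v$. So $H_v$ is a submodule, say $R_{h_v}$. There are then two kinds of choices for $\phi(v)$.
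\begin{itemize}
\item We may take $\phi(v)\in R_{h_v}$. These choices have total weight $1$.
\item If $h_v<k$, we may take $\phi(v)\in R_{h_v+1}\setminus R_{h_v}$. These have total weight $Q-1$.
\end{itemize}
Let $T$ be the set of basis vectors at which the second kind is chosen. We have
\[
 h_v=\max_{u\prec v}\big(h_u+\mathbf 1[u\in T]\big),
\]
where an empty maximum is $0$. So $h_v$ is the size of the longest chain in $T$ strictly below $v$. Hence $T$ can occur exactly when it has no chain of $k+1$ elements, and then its total weight is $(Q-1)^{|T|}$.

Finally group the sets $T$ by the set $S$ of cells that they meet. The nonempty subsets of the basis of $W_c$ have total weight $Q^{w_c}-1$, and we obtain \eqref{e:kpolymer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:allq}]
Suppose first that $1/q$ is a prime power. The first claim follows from Theorems \ref{t:greene}(i) and \ref{t:paths}. For the second, apply Theorem \ref{t:greene}(ii) to the path through $(0,m)$, $(n,m)$ and $(n,0)$. The differences of the sizes of consecutive diagrams along it are the row and column sums of $w$, both for $J$ and, by \eqref{e:rule}, for $\lambda$. So we may condition on these sums and use Theorem \ref{t:paths}.

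Given the sums, $w_{1:n,1:m}$ ranges over a finite set with probabilities proportional to $\prod_c(w_c)_q^{-1}$. So both sides of each identity are rational functions of $q$ without poles in $(0,1)$. They agree at infinitely many points, and hence everywhere.
\end{proof}

We record the two classical limits. As $q\to0$,
\[
 \log_{1/q}\mathcal Z_k(n,m)\to\max_{S\in\mathcal P_k(n,m)}\sum_{c\in S}w_c,
\]
which is Greene's invariant. For the other limit let $k\le n\wedge m$, $q=e^{-\epsilon}$ and $w_c=\lfloor\epsilon^{-1}(\log\epsilon^{-1}+y_c)\rfloor$, so that $q^{-w_c}-1\sim\epsilon^{-1}e^{y_c}$. The largest sets in $\mathcal P_k(n,m)$ have $k(n+m-k)$ cells. They correspond bijectively to the families of $k$ disjoint directed paths from $(1,1),\dots,(1,k)$ to $(n,m-k+1),\dots,(n,m)$; see \cite{ht}. Therefore $\epsilon^{k(n+m-k)}\mathcal Z_k(n,m)$ converges to the partition function of these families with weights $e^{y_c}$.

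\subsection{The $q$-polymer with noncommuting weights}
Let $\pi$ be a lattice path from $(0,0)$ to $(n,m)$ with steps $(1,0)$ and $(0,1)$. Call the cell $(i,j)$ a \emph{corner} of $\pi$ if $\pi$ visits $(i-1,j-1)$, $(i,j-1)$ and $(i,j)$. List the corners as $c_a=(i_a,j_a)$ for $a=1,\dots,h$, in order along $\pi$. Paths correspond bijectively to such lists with both coordinates strictly increasing, the empty list included. Inside $[n]\times[m]$ define
\[
 A_\pi=\bigcup_a\{(i,j):i\le i_a,\ j\ge j_a\},\qquad A_\pi^\circ=\bigcup_a\{c:c\prec c_a\}.
\]
Thus $A_\pi$ is the region on one side of $\pi$, and $A_\pi\setminus A_\pi^\circ$ is its border strip along $\pi$.

For an array $u$ of nonnegative integers, with $\ve_c$ the unit array at $c$, put
\[
 u^\pi=u-\sum_{a=1}^h\ve_{(i_a,j_a)}+\sum_{a=1}^{h-1}\ve_{(i_a,j_{a+1})}.
\]
Regard the input $w$ as fixed, and for a function $g$ of $u$ define
\begin{equation}\label{e:zhat}
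 (\hat Z_{n,m}g)(u)=\sum_\pi\ \prod_{a=1}^h(1-q^{u_{c_a}})\prod_{c\in A_\pi\setminus A^\circ_\pi}q^{-w_c}\prod_{c\in([n]\times[m])\setminus A_\pi}q^{u_c-w_c}\ \ g(u^\pi).
\end{equation}
A term in which $u^\pi$ has a negative entry has coefficient zero and is omitted. At $u=w$ the last product equals $1$, leaving an ordinary polymer weight. The shifts at the turns of $\pi$ account for the higher moments.

\begin{proof}[Proof of Theorem \ref{t:operator}]
The masses of $\qHyp(a,\infty,c)$ are polynomials in $q$, so both sides are Laurent polynomials in $q$. We may therefore assume that $1/q$ is a prime power. All cells are taken in $[n_r]\times[m_1]$.

Put $R_c=\bigoplus_{c'\prec c}W_{c'}$. Given $u$, place at each cell $c$ a number $u_c$ of independent uniform vectors of $R_c$. Take the vectors placed at cells with $i\le n_s$, project them to the summands $W_{i',j'}$ with $j'\le m_s$, and let $\rho_s$ be their rank. For $u=w$ these vectors are the columns of our random matrix, and $\rho_s=\rank N_{n_s,m_s}$. Let
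\[
 F_s(u)=\expe\,q^{\rho_s+\dots+\rho_r},\qquad F_{r+1}=1 .
\]
By Theorem \ref{t:greene}(i) it is enough to prove, with $(n,m)=(n_s,m_s)$, that
\begin{equation}\label{e:rec}
 F_s=q^{\sum_{i\le n,\,j\le m}w_{i,j}}\ \hat Z_{n,m}F_{s+1}.
\end{equation}
None of $\rho_s,\dots,\rho_r$ involves the summands with $j'>m$, so we discard those summands.

Form a linear combination of the vectors placed in $[n]\times[m]$, with independent uniform coefficients $\xi$. Given the vectors, it vanishes with probability $q^{\rho_s}$. Hence $F_s(u)$ is the expectation of $q^{\rho_{s+1}+\dots+\rho_r}$ on the event that the combination vanishes.

Let $A_\pi$ be the smallest region that contains every cell carrying a nonzero coefficient. A given $\pi$ occurs with probability
\[
 \prod_a(1-q^{u_{c_a}})\prod_{c\in([n]\times[m])\setminus A_\pi}q^{u_c}.
\]
Fix $\xi$, and choose at each corner $c_a$ one vector with a nonzero coefficient. Every other vector with a nonzero coefficient sits at a cell $c$ with $R_c\subset R_{c_a}$ for some $a$; assign it to one such $a$. Replace the chosen vector at $c_a$ by the part $v_a$ of the combination coming from it and from the vectors assigned to $a$. This invertible operation preserves the joint law of the vectors. It involves only cells with $i\le n$, so it also preserves $\rho_{s+1},\dots,\rho_r$.

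The combination is now $v_1+\dots+v_h$. It is uniform in $\sum_aR_{c_a}$, so it vanishes with probability $\prod_{c\in A_\pi^\circ}q^{w_c}$. Suppose that it does, and put $y_a=v_1+\dots+v_a$. Then $y_a$ is supported on cells with $i'<i_a$. It equals $-(v_{a+1}+\dots+v_h)$, so it is also supported on cells with $j'>j_{a+1}$. Thus
\[
 y_a\in R_{(i_a,j_{a+1})}=R_{c_a}\cap R_{c_{a+1}},\qquad1\le a<h .
\]
Conversely, any such $y_1,\dots,y_{h-1}$ come from a unique tuple $v_a\in R_{c_a}$ with zero sum.

So conditionally the $y_a$ are independent and uniform in these spaces, and independent of the remaining vectors. They have the same span as the $v_a$. Replacing the $v_a$ by the $y_a$ leaves the later ranks unchanged and gives the model with array $u^\pi$. Summing over $\pi$ proves \eqref{e:rec}.
\end{proof}

\subsection{The converse of the $q$-Burke property}
Let $0<q<1$. Given $\pint$-valued variables $U,V,X$, sample $X'\sim\qHyp(U,\infty,V)$ and put
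\[
 U'=U+X-X',\qquad V'=V+X-X' .
\]
It is shown in \cite[Proposition 2]{pei} that this map preserves $\qGeom(\alpha)\otimes\qGeom(\beta)\otimes\qGeom(\alpha\beta)$.

\begin{prp}\label{p:burke}
Let $U,V,X$ be independent, with neither $U$ nor $V$ almost surely zero. If $(U',V',X')\overset d=(U,V,X)$, then $U\sim\qGeom(\alpha)$, $V\sim\qGeom(\beta)$ and $X\sim\qGeom(\alpha\beta)$ for some $\alpha,\beta\in(0,1)$.
\end{prp}

\begin{proof}
Write the masses of $U,V,X$ at $k$ as $a_k/(k)_q$, $b_k/(k)_q$, $c_k/(k)_q$. Given $U$ and $V$, the variable $X'$ takes each value from $0$ to $U\wedge V$ with positive probability. Hence $c_0,c_1>0$.

Suppose that the least value $u_0$ of $U$ is positive. Then the event $\{U=u_0,\ V\ge1,\ X=0,\ X'=1\}$ has positive probability and gives $U'<u_0$, a contradiction. So $a_0>0$, and likewise $b_0>0$.

The event $(U',V',X')=(u,0,x)$ forces $(U,V,X)=(u+x,x,0)$, and given these values $X'=x$ has probability $(u+x)_q/(u)_q$. The assumed equality of laws therefore reads
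\[
 a_{u+x}b_xc_0=a_ub_0c_x .
\]
Taking $u=0$ and $x=1$ gives $a_1b_1>0$. Taking $x=1$ and any $u$ gives $a_u=a_0\alpha^u$ for some $\alpha>0$. By symmetry $b_v=b_0\beta^v$, and then $c_x=c_0(\alpha\beta)^x$. The masses are summable, so $\alpha,\beta<1$.
\end{proof}

\section{The Jordan type probabilities are not polynomial}\label{s:nonpoly}

Call a function of the prime power $Q$ \emph{expressible} if, for large $Q$, it is a finite linear combination of the constant $1$ and of probabilities $\prob(J(n,n)=\mu)$ for permutation inputs, with coefficients that are rational functions of $Q$. We will construct an expressible function that vanishes when $Q\equiv\pm2\pmod5$ and is positive when $Q\equiv\pm1\pmod 5$. Among the powers of $2$ both cases occur infinitely often. So this function is not eventually rational along the powers of $2$, and Theorem \ref{t:nonpoly} follows.

\subsection{Networks and gates}
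A \emph{staircase} is a set of positions in a rectangular matrix in which each row is an interval, possibly empty, and both endpoints of the nonempty rows weakly increase from top to bottom. A \emph{network} is a product $A_{h-1}\cdots A_1$ of independent matrices, each uniform among the matrices supported on a given staircase.

\begin{lem}\label{l:network}
The probability that a network has a given rank is expressible.
\end{lem}

\begin{proof}
For $l=1,2,\dots$ in turn, delete the empty rows of $A_l$ and the matching columns of $A_{l+1}$. This preserves staircases and the rank of the product. If some matrix loses all its rows, the product is zero. Otherwise every row is now nonempty.

Let $A_l$ have column set $I_l$ and row set $I_{l+1}$, with these sets disjoint, and let row $b$ be the interval $[\alpha(b),\beta(b)]$. We define two linear orders on $I_1\cup\dots\cup I_h$. The order $<_1$ is the natural order on each $I_l$, and $<_2$ is its reverse. For $a\in I_l$ and $b\in I_{l+1}$ we require
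\[
 a<_1b\iff a\le\beta(b),\qquad a<_2b\iff a\ge\alpha(b).
\]
Since $\alpha$ and $\beta$ are monotone, such orders can be built by inserting $I_2,I_3,\dots$ one after another.

Give each element the cell whose row is its position in $<_1$ and whose column is its position in the reverse of $<_2$. This defines a permutation matrix for which $\prec$ is the intersection of $<_1$ and $<_2$. Each $I_l$ is an antichain. For $a\in I_l$ and $b\in I_{l+1}$, we have $a\prec b$ exactly when $(b,a)$ lies in the staircase of $A_l$.

Every element of $I_{l'}$ lies above some element of $I_l$ for each $l<l'$. It therefore cannot lie below an element of the antichain $I_l$. So $N$ strictly lowers the index $l$, and the only possibly nonzero block of $N^{h-1}$ is the transpose of the network. Its rank is a function of the type of $N$.
\end{proof}

A \emph{gate} is a random matrix of fixed size, defined for all $Q$, whose law is a linear combination of laws of networks with coefficients rational in $Q$. By Lemma \ref{l:network}, the rank distribution of a gate is expressible. Products of independent gates are gates.

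By inclusion-exclusion on the diagonal entries, a uniform invertible diagonal matrix is a gate. For the same reason, applied to each factor of a network, we may place a gate between two such diagonal matrices in a block diagonal matrix. We regard gates as acting on a list of vectors. A gate may thus act on some consecutive vectors while the others are multiplied by nonzero scalars. Deleting a vector and inserting a zero vector are gates.

\begin{lem}\label{l:cross}
Let $b,c$ be uniform in $\fld\setminus\{0\}$ and $d$ uniform in $\fld$, all independent. Then the maps
\[
 \Sigma_1:(x,y)\mapsto(by,\ cx+dy),\qquad\Sigma_2:(x,y)\mapsto(by+dx,\ cx)
\]
are gates.
\end{lem}

\begin{proof}
Let $B_+$ and $B_-$ be the upper and lower triangular subgroups of $G=GL_2(\fld)$. Inclusion-exclusion on the two diagonal entries shows that their uniform laws are gates. The product of independent uniform elements of $B_+$, $B_-$, $B_+$ is invariant under $B_+$ on both sides, and lies in $B_+$ with probability $1/Q$. So it is a mixture of the uniform laws on $B_+$ and on $G\setminus B_+$. Hence the uniform law on $G$ is a gate.

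The product of uniform elements of $B_-$ and $B_+$ is uniform on the matrices in $G$ with nonzero top left entry. Subtracting, the uniform law on the matrices in $G$ with zero top left entry is a gate. This is $\Sigma_1$. Exchanging $B_+$ and $B_-$ gives $\Sigma_2$.
\end{proof}

\subsection{Programs}
A \emph{program} acts on a list of vectors in $\fld^3$, initially empty. It is a fixed finite sequence of instructions of three kinds:
\begin{itemize}
\item insert an independent uniform vector at a specified place;
\item delete a specified vector;
\item test that a specified block of consecutive vectors has a specified rank.
\end{itemize}
It \emph{accepts} if all its tests succeed.

\begin{lem}\label{l:program}
The probability that a program accepts is expressible.
\end{lem}

\begin{proof}
For $\rho\in\{0,1,2,3\}$, the indicator of a given value of $\rho$ is a polynomial in $Q^{-\rho}$ with coefficients rational in $Q$. Since tests can be repeated, it suffices to show that $\expe\prod_{\text{tests}}Q^{-\rho}$ is expressible for every program, where $\rho$ is the rank of the tested block.

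We simulate the program by a gate $A$ applied to a list of independent uniform vectors, one for each insertion. These wait at the left end until they are needed. Nonzero scalar factors affect no rank, so we ignore them.

To insert a vector, move the rightmost waiting vector to its place by repeated use of $\Sigma_1$. It stays uniform and independent of the others, which are only rescaled.

To perform a test, insert a zero vector to the left of the block and move it across the block by $\Sigma_1$. It becomes a uniform vector $z$ in the span of the block, so $z=0$ with conditional probability $Q^{-\rho}$. Then move $z$ by $\Sigma_2$ to the right of all the working vectors, and leave it there. This only rescales $z$. If $z=0$, it also only rescales the vectors that $z$ passes.

At the end delete everything except the vectors $z$. The output is zero with probability $\expe\prod_{\text{tests}}Q^{-\rho}$. Since the input is uniform, this probability also equals $\expe\,Q^{-3\rank A}$, which is expressible.
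\end{proof}

\subsection{A projective transformation of order five}
We represent a point of the projective plane by a nonzero vector, and a line by two adjacent independent vectors. A program can test equality or incidence of adjacent objects, and also their negations. It can insert a point or line in any prescribed such relation to its two neighbours. In particular it can insert a copy of a neighbour, the line through two adjacent distinct points, or the common point of two adjacent distinct lines.

It can also exchange a line with an adjacent point that lies on it. To do so it inserts a line on the other side of the point, tests that the five vectors have rank two, and deletes the old line. Each of these operations succeeds with positive probability when the required object exists, and fails otherwise.

\begin{proof}[Proof of Theorem \ref{t:nonpoly}]
Consider the following program.

\emph{Step 1.} Insert a point $p_5$ and a copy of it. Between them insert $p_4$ and a copy, then in the same way $p_3$ and $p_2$. Test that $p_2\ne p_3$.

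\emph{Step 2.} In the middle insert lines $L_4,L_3,L_2,L_1$ with $L_2\ne L_1$. Insert $p_1=L_2\cap L_1$ between the last two, and exchange it with $L_1$. For $j=1,2,3$ insert between $L_{j+1}$ and $L_j$ a point $o_j$ that lies on neither. The list is now
\[
 p_5\,p_4\,p_3\,p_2\quad L_4\,o_3\,L_3\,o_2\,L_2\,o_1\,L_1\quad p_1\,p_2\,p_3\,p_4\,p_5 .
\]

\emph{Step 3.} Move $L_1$ to the right across the five points, which tests that they lie on $L_1$. Move $o_1$ across them as follows: on reaching a point $p$, insert the line $o_1p$ between the two, delete $p$, and exchange. Move $L_2$ across the five resulting lines in the dual way, replacing each by its intersection with $L_2$. Continue with $o_2,L_3,o_3,L_4$. Let $g:L_1\to L_4$ be the composition of the three perspectivities $L_j\to L_{j+1}$ with centres $o_j$. The list is now
\[
 p_5\,p_4\,p_3\,p_2\quad gp_1\ gp_2\ gp_3\ gp_4\ gp_5\quad L_4\,o_3\,L_3\,o_2\,L_2\,o_1\,L_1 .
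\]

\emph{Step 4.} For $i=1,\dots,4$ in turn, test that $p_{i+1}=gp_i$ and delete both points. Delete $L_4,o_3,L_3,o_2,o_1$. Insert $L_2\cap L_1$, exchange it with $L_2$, and test that it equals $gp_5$.

Suppose that the program accepts. The distinct points $p_2,p_3$ lie on both $L_1$ and $L_4$, so $L_4=L_1$. Thus $g$ is a projective transformation of $L_1$ that permutes $p_1,\dots,p_5$ cyclically, with an orbit of size five. Hence $5$ divides $|PGL_2(\fld)|=Q(Q^2-1)$. So the acceptance probability is zero when $Q\equiv\pm2\pmod5$.

Suppose instead that $Q\equiv\pm1\pmod5$. Then a line $L_1$ has a projective transformation $g$ of order five. Let $p_1,\dots,p_5$ be a nontrivial orbit. Choose a line $L_2\ne L_1$ through $p_1$ and a point $o_1$ on neither line, and let $g_1:L_1\to L_2$ be the perspectivity with centre $o_1$. A projective map between two distinct lines of a plane is a composition of two perspectivities \cite{coxeter}, one of which may be the identity. Applying this to $gg_1^{-1}:L_2\to L_1$ gives $o_2,L_3,o_3$, with $L_4=L_1$. These choices pass all the tests, so the acceptance probability is positive.

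By Lemma \ref{l:program} the acceptance probability is expressible, which completes the proof.
\end{proof}

The proof produces a finite list of permutations, at least one of which has a non-rational Jordan type probability. We do not know the smallest example.

\begin{thebibliography}{99}
\bibitem{abw} A. Aggarwal, A. Borodin and M. Wheeler. Deformed polynuclear growth in $(1+1)$ dimensions. \emph{Int. Math. Res. Not.}, 2023.
\bibitem{bb} P. Belkale and P. Brosnan. Matroids, motives, and a conjecture of Kontsevich. \emph{Duke Math. J.} 116, 2003.
\bibitem{borodin} A. Borodin. Limit Jordan normal form of large triangular matrices over a finite field. \emph{Funct. Anal. Appl.} 29, 1995.
\bibitem{bw} A. Borodin and M. Wheeler. Observables of coloured stochastic vertex models and their polymer limits. \emph{Probab. Math. Phys.} 1, 2020.
\bibitem{coxeter} H. S. M. Coxeter. \emph{Projective Geometry}, second edition. Springer, 1987.
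\bibitem{fulman} J. Fulman. Random matrix theory over finite fields. \emph{Bull. Amer. Math. Soc.} 39, 2002.
\bibitem{gansner} E. R. Gansner. Acyclic digraphs, Young tableaux and nilpotent matrices. \emph{SIAM J. Algebraic Discrete Methods} 2, 1981.
\bibitem{greene} C. Greene. An extension of Schensted's theorem. \emph{Adv. Math.} 14, 1974.
\bibitem{haglund} J. Haglund. $q$-rook polynomials and matrices over finite fields. \emph{Adv. Appl. Math.} 20, 1998.
\bibitem{ht} J. Herzog and N. V. Trung. Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals. \emph{Adv. Math.} 96, 1992.
\bibitem{ims} T. Imamura, M. Mucciconi and T. Sasamoto. Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials. \emph{Forum Math. Pi} 11, 2023.
\bibitem{kt} S. N. Karp and H. Thomas. $q$-Whittaker functions, finite fields, and Jordan forms. arXiv:2207.12590.
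\bibitem{kirillov} A. N. Kirillov. Introduction to tropical combinatorics. In \emph{Physics and Combinatorics 2000}, World Scientific, 2001.
\bibitem{klm} A. J. Klein, J. B. Lewis and A. H. Morales. Counting matrices over finite fields with support on skew Young diagrams and complements of Rothe diagrams. \emph{J. Algebraic Combin.} 39, 2014.
\bibitem{lm} J. B. Lewis and A. H. Morales. Rook theory of the finite general linear group. \emph{Exp. Math.} 29, 2020.
\bibitem{mp} K. Matveev and L. Petrov. $q$-randomized Robinson-Schensted-Knuth correspondences and random polymers. \emph{Ann. Inst. Henri Poincar\'e D} 4, 2017.
\bibitem{ny} M. Noumi and Y. Yamada. Tropical Robinson-Schensted-Knuth correspondence and birational Weyl group actions. \emph{Adv. Stud. Pure Math.} 40, 2004.
\bibitem{pei} Y. Pei. A $q$-Robinson-Schensted-Knuth algorithm and a $q$-polymer. arXiv:1610.03692.
\bibitem{rv} T. Rossmann and C. Voll. Groups, graphs, and hypergraphs: average sizes of kernels of generic matrices with support constraints. \emph{Mem. Amer. Math. Soc.} 294, 2024.
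\bibitem{rosso} D. Rosso. Classic and mirabolic Robinson-Schensted-Knuth correspondence for partial flags. \emph{Canad. J. Math.} 64, 2012.
\bibitem{saks} M. Saks. \emph{Duality properties of finite set systems}. PhD thesis, MIT, 1980.
\bibitem{steinberg} R. Steinberg. An occurrence of the Robinson-Schensted correspondence. \emph{J. Algebra} 113, 1988.
\bibitem{stembridge} J. R. Stembridge. Counting points on varieties over finite fields related to a conjecture of Kontsevich. \emph{Ann. Comb.} 2, 1998.
\end{thebibliography}
\end{document}
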